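\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\df}{\operatorname{df}}

\title{Entropy and Functional Dimension of Solution Spaces of Hypoelliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the functional dimension of the solution space of every hypoelliptic equation $P(D)u=0$ with constant coefficients, a problem that goes back to the 1960s. Let $V(t)$ be the volume of the set of real frequencies within distance $t$ of the complex zeros of $P$. We prove that the $\varepsilon$-entropy of the bounded solutions has the exact order $V(\ln(1/\varepsilon))$ on every compact set with interior points. For convex sets, the ratio of the two quantities converges. This answers Kolmogorov's question on strict entropy asymptotics for all such equations in the convex case. Without convexity, the limit can fail to exist, even for harmonic functions in $\R^3$.
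\end{abstract}

\section{Introduction}

Metric entropy measures how much information is needed to specify a function to a given accuracy. For bounded holomorphic functions of $k$ variables, restricted to a smaller domain, it has the order $(\ln(1/\varepsilon))^{k+1}$ \cite{KT}. Two problems grew out of this fact. The first is to find the corresponding exponent, called the \emph{functional dimension} \cite{GV}, for other function spaces. The second, due to Kolmogorov, is to replace the order estimate by an asymptotic equivalence. For holomorphic functions, the second problem was solved through the work of Zakharyuta and Nivoche \cite{Zak,Niv}, with extensions by Bandtlow and Nivoche \cite{BN} and Finski \cite{Fin}.

We consider both problems for the solutions of a hypoelliptic equation $P(D)u=0$ in $\R^n$. The entropy and functional dimension of such solution spaces were studied by K\=omura \cite{Kom}, Tanaka \cite{Tan}, Zielezny \cite{Zie}, and Langenbruch \cite{Lan}. Margaryan and Kazaryan \cite{MK} computed the functional dimension for semielliptic operators and, under further restrictions, for a class of degenerate ones. They later obtained lower bounds for hypoelliptic operators and deduced a criterion for ellipticity \cite{KM}. To our knowledge, no formula valid for all hypoelliptic operators has been available, and neither has the exact order of the entropy or an asymptotic equivalence.\footnote{We were unable to consult the full texts of \cite{Kom,Tan,Zie,Lan,MK,KM}. Our account of \cite{MK,KM} follows their abstracts.}

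Our answer is expressed through the function
\begin{equation}\label{eq:V}
V(t)=\bigl|\{\xi\in\R^n: d(\xi)\le t\}\bigr|,\qquad
d(\xi)=\operatorname{dist}\bigl(\xi,\{\zeta\in\C^n:P(\zeta)=0\}\bigr).
\end{equation}
We show that the entropy at accuracy $e^{-t}$ is comparable to $V(t)$, and that for convex sets it is asymptotic to a constant multiple of $V(t)$.

The proofs pass from entropy to the semi-axes of an ellipsoid, a classical device \cite{Mit}, and from there to a volume in frequency space. A reduction of this kind is carried out for pseudodifferential operators in \cite{AB}. In our setting the semi-axes are exponentially small, and we reach them through complex analysis. The ellipsoid comes from the Ehrenpreis--Palamodov representation of solutions. For the asymptotic equivalence, we adapt the Bergman kernel arguments of Berman \cite{Ber} and Berman--Boucksom \cite{BB} to degenerating families of hypersurfaces.

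Section~\ref{sec:main} states the results, Section~\ref{sec:app} treats examples, and Section~\ref{sec:proofs} contains the proofs. The known facts that we use are stated as (F1)--(F7) in Appendix~\ref{sec:review}.

\paragraph{Notation.}
Throughout, $n\ge2$, $k=n-1$, $D=-i\partial$, and $P$ is a hypoelliptic polynomial of degree $m\ge1$ with zero set $Z\subset\C^n$. We write $B(r)$ for the open ball of radius $r$ about the origin, and $dA$ and $dA_{FS}$ for the Euclidean and Fubini--Study area measures on a complex hypersurface. For a bounded set $K\subset\R^n$ and a compactly supported distribution $v$, we set
\[
h_K(\zeta)=\sup_{x\in K}(-x\cdot\im\zeta),\qquad \hat v(\zeta)=\langle v,e^{ix\cdot\zeta}\rangle .
\]
The relation $f\asymp g$ means that $f/g$ eventually lies between two positive constants, and $f\sim g$ means that $f/g\to1$. The letters $c,C$ denote positive constants that may change from line to line. We abbreviate plurisubharmonic to psh.

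\section{Entropy and Functional Dimension of Solution Spaces}\label{sec:main}

For an open set $\Omega\subset\R^n$, let $\mathcal N(\Omega)$ be the space of complex-valued solutions of $P(D)u=0$ in $\Omega$, with the topology of locally uniform convergence. Let $\mathcal A(\Omega)$ be the set of solutions with $|u|\le1$. For compact $K\subset\Omega$, the entropy $H(\varepsilon;K,\Omega)$ is the logarithm of the least number of closed $\varepsilon$-balls in $C(K)$ that cover $\mathcal A(\Omega)|_K$.

The sets in \eqref{eq:V} are bounded and form a semialgebraic family. By (F2), there are a rational number $a$, an integer $b\ge0$, and $c_P>0$ with
\begin{equation}\label{eq:ab}
V(t)\sim c_P\,t^a(\ln t)^b,\qquad t\to\infty .
\end{equation}
Since $d$ is $1$-Lipschitz, we have $a\ge n$.

\begin{theorem}\label{thm:order}
Let $\Omega\subset\R^n$ be open and bounded, and let $K\subset\Omega$ be compact with nonempty interior. Then
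\[
H(\varepsilon;K,\Omega)\asymp V\bigl(\ln(1/\varepsilon)\bigr),\qquad\varepsilon\to0 .
\]
\end{theorem}
\begin{proof}See Section~\ref{sec:p1}.\end{proof}

The result can be read as follows. At accuracy $e^{-t}$, only exponential solutions $e^{ix\cdot\zeta}$ with $|\im\zeta|\le Ct$ matter. Their real frequencies occupy about $V(t)/t^n$ cubes of side $t$. Each cube carries about $t^{n-1}$ independent solutions, and each coefficient costs about $t$ bits.

The functional dimension of a Fr\'echet space $X$ is
\[
\df X=\sup_U\inf_{U'}\limsup_{\varepsilon\to0}
\frac{\ln\ln N(U',\varepsilon U)}{\ln\ln(1/\varepsilon)} .
\]
Here $U,U'$ run over the neighborhoods of zero, and $N(U',\varepsilon U)$ is the least number of translates of $\varepsilon U$ that cover $U'$.

\begin{corollary}\label{cor:df}
For every nonempty open set $\Omega\subset\R^n$,
\[
\df\mathcal N(\Omega)=\lim_{t\to\infty}\frac{\ln V(t)}{\ln t}=a .
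\]
In particular, the functional dimension is rational and does not depend on $\Omega$.
\end{corollary}
\begin{proof}See Section~\ref{sec:p2}.\end{proof}

We next turn to Kolmogorov's question. No assumption is made on the singularities of $Z$, and $P$ may have multiple factors.

\begin{theorem}\label{thm:limit}
If the sets $K$ and $\Omega$ in Theorem~\ref{thm:order} are convex, then there is a constant $\gamma=\gamma(P,K,\Omega)\in(0,\infty)$ such that
\[
H(\varepsilon;K,\Omega)\sim\gamma\,\bigl(\ln(1/\varepsilon)\bigr)^a\bigl(\ln\ln(1/\varepsilon)\bigr)^b,\qquad\varepsilon\to0 .
\]
\end{theorem}
\begin{proof}See Section~\ref{sec:p3}.\end{proof}

The proof obtains $\gamma$ as a limit of averaged Monge--Amp\`ere energies and does not give it in closed form. Some condition on $K$ is necessary.

\begin{theorem}\label{thm:counter}
Let $P(D)$ be the Laplacian in $\R^3$, so that $V(t)\asymp t^3$, and let $\Omega=B(3)$. There is a compact set $K\subset\Omega$, equal to the closure of its interior, for which $H(\varepsilon;K,\Omega)/(\ln(1/\varepsilon))^3$ has no limit as $\varepsilon\to0$.
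\end{theorem}
\begin{proof}See Section~\ref{sec:p4}.\end{proof}

We do not know whether the limit exists for all nonconvex sets with smooth boundary.

\section{Applications to Particular Operators}\label{sec:app}

Suppose that
\begin{equation}\label{eq:reg}
|\partial^\alpha P(\xi)|\le C|P(\xi)|^{1-|\alpha|/m}\qquad\text{for all $\alpha$ and all large $\xi\in\R^n$}.
\end{equation}
Some derivative of order $m$ is a nonzero constant, so (F1) gives $d\asymp|P|^{1/m}$ at infinity. Hence $V(t)\asymp|\{\xi:|P(\xi)|\le t^m\}|$.

Condition \eqref{eq:reg} holds for a semielliptic operator of orders $m_1,\dots,m_n$, where $|P(\xi)|\asymp\sum_j|\xi_j|^{m_j}$. We obtain $a=\sum_jm/m_j$ and $b=0$, in agreement with the functional dimension found in \cite{MK}. For instance, the entropy for the heat equation in $n-1$ space variables is asymptotic to $\gamma(\ln(1/\varepsilon))^{n+1}$ on convex space-time sets. The polynomials $\xi_1^{2p}+\xi_2^{2q}+\dots+\xi_n^{2q}$ with $p\le q$ have $a=n-1+q/p$. Thus \emph{the functional dimensions of hypoelliptic equations in $\R^n$ are exactly the rational numbers $a\ge n$.}

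The iterated logarithm in Theorem~\ref{thm:limit} does occur. Consider
\[
P(\xi)=\xi_1^6+\xi_1^4\xi_2^4+\xi_2^6+\xi_3^{12}.
\]
Up to constants, $P(\xi)\le t^{12}$ means that $|\xi_1|,|\xi_2|\le t^2$, $|\xi_1\xi_2|\le t^3$, and $|\xi_3|\le t$. On this set, $|\xi_1^i\xi_2^j|\le t^{2i+j}\le t^{4+i+j}$ for $j\le i\le4$ and $t\ge1$, and \eqref{eq:reg} follows. So $P$ is hypoelliptic and $V(t)\asymp t^4\ln t$. This operator and the heat operator in $\R^3$ both have functional dimension $4$, but their entropies have different orders.

Finally, a product $P_1P_2$ of hypoelliptic polynomials need not satisfy \eqref{eq:reg}. Its zero set is the union of those of the factors, so its functional dimension is the larger of theirs.

\section{Proofs}\label{sec:proofs}

After a rotation and multiplication by a constant, we may assume that $P$ is monic of degree $m$ in $\zeta_n$. For $0\le l<m$, let $Z_l$ be the union of the components of $Z$ of multiplicity greater than $l$. An entire function $F$ is divisible by $P$ if and only if $\partial_n^lF=0$ on $Z_l$ for every $l$. For $\zeta\in Z_l$, the function $(ix_n)^le^{ix\cdot\zeta}$ is a solution. By (F1),
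\begin{equation}\label{eq:poly}
|\zeta|\le C(1+|\im\zeta|)^C\qquad\text{on }Z .
\end{equation}
The parameter $t$ is always large. We use freely that $V(Ct)\asymp V(t)$.

\subsection{Proof of Theorem~\ref{thm:order}}\label{sec:p1}

Let $\Omega$ be bounded, open, and convex. For $f=(f_l)\in\mathcal H=\bigoplus_lL^2(Z_l,dA)$, put
\[
S_\Omega f(x)=\sum_l\int_{Z_l}f_l(\zeta)\,(ix_n)^l\,e^{ix\cdot\zeta-h_\Omega(\zeta)}\,dA(\zeta).
\]
On a compact set $K\subset\Omega$, the kernel is bounded by $Ce^{-\delta|\im\zeta|}$ for some $\delta>0$. By \eqref{eq:poly} and (F3), the integral converges and defines an element of $\mathcal N(\Omega)$. For a Borel set $E\subset\C^n$, define the Hilbert--Schmidt operator $T_t(E):\mathcal H\to L^2(K)$ and the number $W_t$ by
\[
T_t(E)f=e^tS_\Omega(1_Ef),\qquad
W_t(E;K,\Omega)=\ln\det\bigl(I+T_t(E)T_t(E)^*\bigr).
\]
Then $W_t$ is increasing in $E$ and in $K$. It is subadditive in $E$, because $\det(I+A+B)\le\det(I+A)\det(I+B)$ for positive trace-class operators.

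\begin{lemma}\label{lem:cell}
There is $\Lambda=\Lambda(K,\Omega)$ such that the following hold for large $t$.
\begin{enumerate}
\item[(i)] The Hilbert--Schmidt norm of $T_t(\{|\im\zeta|>\Lambda t\})$ is at most $e^{-t}$.
\item[(ii)] Let $E$ be bounded. For all $\xi\in\R^n$, the operator $T_t(\xi+tE)$ has norm at most $e^{2t}$ and lies within Hilbert--Schmidt distance $e^{-t}$ of an operator of rank at most $C_Et^k$. In particular, $W_t(\xi+tE;K,\Omega)\le C_Et^n$.
\item[(iii)] We have $W_t(\C^n;K,\Omega)\le CV(t)$, and the singular values $\sigma_j$ of $T_t(\C^n)$ satisfy $\sum_j\min\{1,\sigma_j^2\}\le CV(t)/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel bound gives (i), with $\Lambda=6/\delta$, and the norm bound in (ii). For the rank bound, replace $e^{ix\cdot(\zeta-\xi)}$ by its Taylor polynomial of degree $\lceil Mt\rceil$. If $M$ is large in terms of $E$, $K$, and $\Omega$, the kernel changes by at most $e^{-2t}$ on $\xi+tE$. Polynomials of this degree span a space of dimension $O(t^k)$ on each $Z_l$. This proves (ii).

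Call the sets $\{\re\zeta\in t(\nu+[0,1)^n),\ |\im\zeta|\le\Lambda t\}$, $\nu\in\mathbb Z^n$, \emph{cells}. If a cell meets $Z$, its real cube lies in $\{d\le Ct\}$. Hence at most $CV(t)/t^n$ cells meet $Z$. Applying (ii) to these cells and (i) to the remainder gives (iii).
\end{proof}

\begin{lemma}\label{lem:sandwich}
Let $\Omega'\Subset\Omega\Subset\Omega''$ be bounded, open, and convex. Let $K,K'\subset\Omega'$ be compact with $K\subset\operatorname{int}K'$. Then
\[
W_t(\C^n;K,\Omega'')-o(V(t))\le H(e^{-t};K,\Omega)\le W_t(\C^n;K',\Omega')+o(V(t)).
\]
\end{lemma}

\begin{proof}
We first show that every $u\in\mathcal A(\Omega)$ equals $S_{\Omega'}f$ on $\Omega'$ for some $f$ with $\|f\|\le C$. For $v\in C_c^\infty(\Omega')$, let $Jv=(e^{-h_{\Omega'}}\partial_n^l\hat v)_l\in\mathcal H$. By (F3), $|\partial_n^l\hat v|\le C\|Jv\|e^{h_{\Omega'}}$ on $Z_l$. Lemma~\ref{lem:division} in the appendix and (F5) give $v=v_0+P(-D)v_1$, where $v_0,v_1$ are supported in $\overline{\Omega'}$ and $|\hat v_0(\xi)|\le C\|Jv\|(1+|\xi|)^C$ on $\R^n$. The interior estimates in (F1) now yield
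\[
|\langle v,u\rangle|=|\langle v_0,u\rangle|\le C\|Jv\| .
\]
The Riesz representation theorem provides $f$.

Conversely, $\sup_\Omega|S_{\Omega''}f|\le C\|f\|$. Solutions also satisfy
$c\|u\|_{L^2(K)}\le\sup_K|u|\le C\|u\|_{L^2(K')}$. Hence $H(e^{-t};K,\Omega)$ lies between the entropies at radius $1$ of two complex ellipsoids. Up to constant factors, their semi-axes are the singular values of $T_t(\C^n)$ for the pairs $(K,\Omega'')$ and $(K',\Omega')$.

The entropy at radius $1$ of a complex ellipsoid with semi-axes $\sigma_j$ lies between
\[
2\sum_{\sigma_j>1}\ln\sigma_j\qquad\text{and}\qquad 2\sum_{\sigma_j>1/2}\ln(6\sigma_j).
\]
Both bounds follow by comparing volumes. For the upper one, discard the axes of length at most $1/2$ and take a maximal $1/2$-separated set. Each sum differs from $\sum_j\ln(1+\sigma_j^2)$ by $O(\sum_j\min\{1,\sigma_j^2\})$. Multiplying all $\sigma_j$ by a constant causes an error of the same order. Lemma~\ref{lem:cell}(iii) completes the proof.
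\end{proof}

\textbf{The upper bound.}
For concentric balls, the upper bound follows from Lemmas~\ref{lem:cell}(iii) and~\ref{lem:sandwich}. In general, cover $K$ by finitely many closed balls $K_i\subset\Omega$ and use
\begin{equation}\label{eq:union}
H\Bigl(2\varepsilon;\bigcup_iK_i,\Omega\Bigr)\le\sum_iH(\varepsilon;K_i,\Omega).
\end{equation}

\textbf{The lower bound.}
We may assume that $[-3\beta,3\beta]^n\subset K$ for some $\beta>0$. Let $s$ be a large integer, and let $L$ be a constant to be chosen. Take a maximal $Ls$-separated family of points $\xi_\nu$ in $\{d\le s\}$. It has at least $cV(s)/(Ls)^n$ and at most $s^C$ members.

The set $X_\nu=\{z\in\C^n:|z|\le2,\ P(\xi_\nu+sz)=0\}$ contains a point with $|z|\le1$. By (F3), its area is at least $c$, and its projection to some coordinate hyperplane has measure at least $c$. Consider the polynomials of degree at most $s$ in the $k$ coordinates of this hyperplane. Choose $\binom{s+k}{k}$ points $z_{\nu j}\in X_\nu$ that maximize the modulus of the Vandermonde determinant. The corresponding Lagrange polynomials $p_{\nu j}$ are bounded by $1$ on $X_\nu$. By (F4), $|p_{\nu j}(z)|\le(C(1+|z|))^s$ on $\C^n$. Set
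\[
F_{\nu j}(\xi_\nu+sz)=p_{\nu j}(z)\,\omega(z-z_{\nu j})^{3s},\qquad
\omega(z)=\prod_{i=1}^n\frac{\sin\beta z_i}{\beta z_i}.
\]
For $|\im z|\le2$, the modulus of this function is at most $(C_1(1+|z|)^{-2})^s$, with $C_1$ independent of $L$. By (F5), $F_{\nu j}=\hat v_{\nu j}$, where $v_{\nu j}$ is supported in $K$ and $\|v_{\nu j}\|_{L^1}\le C^s$.

Put $\zeta_{\mu i}=\xi_\mu+sz_{\mu i}\in Z$. The diagonal blocks $\mu=\nu$ of the matrix $(F_{\nu j}(\zeta_{\mu i}))$ are identity matrices. Its other entries have modulus at most $(C_1(L-1)^{-2})^s$. Fix $L$ so that this is at most $2^{-s}$. For large $s$, the off-diagonal absolute row sums are then at most $1/2$. Testing $u=\sum c_{\mu i}e^{ix\cdot\zeta_{\mu i}}$ against the $v_{\nu j}$ gives $\max|c_{\mu i}|\le2C^s\sup_K|u|$. Since $|\im\zeta_{\mu i}|\le2s$, we obtain
\[
\sup_\Omega|u|\le e^{C_2s}\sup_K|u|
\]
on a space of solutions of dimension at least $cV(s)/s$. Thus $\mathcal A(\Omega)|_K$ contains the ball of radius $e^{-C_2s}$ in this space. Comparing volumes with $s=\lfloor t/(2C_2)\rfloor$ yields
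\[
H(e^{-t};K,\Omega)\ge c\,\frac{V(s)}s\,(t-C_2s-\ln2)\ge cV(t).\tag*{$\square$}
\]

\subsection{Proof of Corollary~\ref{cor:df}}\label{sec:p2}

It suffices to consider $U=\{\sup_K|u|\le c\}$ and $U'=\{\sup_{K'}|u|\le c'\}$, where $K\subset K'\subset\Omega$ are compact and $K$ has interior points. The lower bound in Theorem~\ref{thm:order} used only solutions defined on all of $\R^n$. Applied in a ball containing $K'$, it gives $\ln N(U',e^{-t}U)\ge cV(t)$. If $K\subset\operatorname{int}K'$, the upper bound for the pair $(K,\operatorname{int}K')$ gives $\ln N(U',e^{-t}U)\le CV(t)$. The claim follows from \eqref{eq:ab}.\qed

\subsection{Proof of Theorem~\ref{thm:limit}}\label{sec:p3}

We split frequency space into large blocks and replace each block by a problem about polynomials on a projective hypersurface. Two lemmas are needed. Both are proved at the end of this subsection.

\begin{lemma}\label{lem:approx}
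Let $K',K''\subset\R^n$ be compact and convex, with $K'\subset\operatorname{int}K''$, and let $r>0$. There is $R>r$ such that the following holds for every $\eta>0$ and all $t\ge t_0(\eta)$. If $G$ is holomorphic on $B(R)\subset\C^n$ and $|G|\le e^{th_{K'}}$ there, then some $v\in L^2(K'')$ satisfies
\[
\|v\|\le e^{\eta t},\qquad|\hat v(tz)-G(z)|\le e^{-2t}\quad\text{for }z\in B(r).
\]
\end{lemma}

A \emph{weight} is a function $\psi$ on $\C^n$ such that $\psi-\frac12\ln(1+|z|^2)$ extends continuously to $\PP^n$. Equivalently, it is a continuous metric on $\mathcal O(1)$. For a reduced hypersurface $X\subset\PP^n$, let $\mathcal P_N(X)$ be the space of forms of degree $N$ restricted to $X$. We identify forms with polynomials of degree at most $N$ on $\C^n$. The dimension depends only on $N$ and $\deg X$, and
\begin{equation}\label{eq:dim}
\dim\mathcal P_N(X)=(\deg X)N^k/k!+O(N^{k-1}).
\end{equation}
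Given weights $\psi_0,\psi_1$, let $\mathcal L_N(X)$ be the logarithm of the determinant of the Hermitian form $\int_X|p|^2e^{-2N\psi_1}dA_{FS}$ relative to $\int_X|p|^2e^{-2N\psi_0}dA_{FS}$ on $\mathcal P_N(X)$. Recall that the effective divisors of a fixed degree form a projective space.

\begin{lemma}\label{lem:energy}
There is a function $\mathcal E$ on the effective divisors of $\PP^n$ that is additive, is continuous in each degree, and satisfies $N^{-n}\mathcal L_N(X)\to\mathcal E(X)$ uniformly over the reduced hypersurfaces $X$ of any fixed degree.
\end{lemma}

\textbf{Choice of parameters.}
Let $\overline c$ and $\underline c$ be the upper and lower limits of $H(e^{-t};K,\Omega)/V(t)$. They are positive and finite by Theorem~\ref{thm:order}. We must show that $\overline c\le\underline c$.

Assume that $0\in\operatorname{int}K$. For a rational $\lambda>1$ close to $1$, put
\[
K_1=\lambda K,\quad\Omega_1=\lambda^{-1}\Omega,\quad K_2=\lambda^{-1}K,\quad\Omega_2=\lambda\Omega,\quad\theta=\lambda^{-3},
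\]
so that $K_1\subset\Omega_1$ and $\theta K_1\subset\operatorname{int}K_2$. Let $\tau\ge1$ be the least number with $h_{\Omega_2}-\theta h_{K_1}\le\tau(h_{\Omega_1}-h_{K_1})$. Then $\tau\to1$ as $\lambda\to1$. Let $\Lambda$ be as in Lemma~\ref{lem:cell} for $(K_1,\Omega_1)$, and so large that $g_0=\max\{0,1+h_{K_1}-h_{\Omega_1}\}$ vanishes for $|\im z|\ge\Lambda$.

Below we choose $\ell\ge1$ depending on $\lambda$. For $L>2\ell$, define
\[
E^-=\{|\re z|_\infty\le L-2\ell,\ |\im z|\le\Lambda\},\qquad
E^+=\{|\re z|_\infty\le L-\ell,\ |\im z|\le\Lambda\}.
\]
Choose a continuous $g$ with support in $E^+$ such that $0\le g\le g_0\le1$ and $g=g_0$ on $E^-$. Then
\begin{equation}\label{eq:g}
1-h_{\Omega_1}\le g-h_{K_1}\ \text{ on }E^-,\qquad
\theta(g-h_{K_1})\le\tau-h_{\Omega_2}\ \text{ on }\{g>0\}.
\end{equation}
All $o(\cdot)$ terms refer to $t\to\infty$ with the other parameters fixed.

\textbf{Localization in frequency.}
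We claim that
\begin{align}
H(e^{-t};K,\Omega)&\le\frac1{(2Lt)^n}\int_{\R^n}W_t(\xi+tE^-;K_1,\Omega_1)\,d\xi+\Bigl(\frac{C\ell}L+o(1)\Bigr)V(t),\label{eq:loc1}\\
H(e^{-\tau t};K,\Omega)&\ge\frac1{(2Lt)^n}\int_{\R^n}W_{\tau t}(\xi+tE^+;K_2,\Omega_2)\,d\xi-o(V(t)),\label{eq:loc2}
\end{align}
with $C$ and $\ell$ independent of $L$. In both cases, we let $\xi$ run through a translate of the lattice $2Lt\mathbb Z^n$ and then average over the translates.

A given cell fails to lie in one of the blocks $\xi+tE^-$ for a proportion at most $C\ell/L$ of the translates. At most $CV(t)/t^n$ cells meet $Z$, and each contributes at most $Ct^n$ to $W_t$. Subadditivity and Lemma~\ref{lem:sandwich} therefore give \eqref{eq:loc1}.

For \eqref{eq:loc2}, choose $\delta>0$ with $K_2+[-2\delta,2\delta]^n\subset K$, and put $j=\lceil t\rceil$. Convolve the indicator of $K_2+[-\delta,\delta]^n$ with $j$ copies of the uniform probability density on $[-\delta/j,\delta/j]^n$. The resulting Ehrenpreis cutoff $\chi$ satisfies
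\[
1_{K_2}\le\chi\le1_K,\qquad
|\hat\chi(\zeta)|\le Ce^{C|\im\zeta|}\Bigl(\frac j{\delta|\zeta|_\infty}\Bigr)^j .
\]
Let $T$ be $\chi^{1/2}e^{\tau t}S_{\Omega_2}$, restricted to functions supported in the union of the blocks $\xi+tE^+$. Apart from a factor bounded by $e^{2\tau t}$, the kernel of $T^*T$ consists of derivatives of $\hat\chi$ at $\zeta'-\bar\zeta$. For $\zeta,\zeta'$ in different blocks, we have $|\zeta'-\bar\zeta|_\infty\ge2\ell t$ and $|\im(\zeta'-\bar\zeta)|\le2\Lambda t$. By Cauchy's estimates, the kernel is then at most $(C/\ell)^t$ for large $\ell$, with $C$ independent of $\ell$ and $L$. Fix such an $\ell$ with $\ell>2C$.

By \eqref{eq:poly}, the area of $Z$ inside the blocks is polynomially bounded in $t$. Hence $T^*T$ differs from its block diagonal part by an operator of norm at most $1/2$. Compress $I+T^*T$ to the span of the leading $O(t^k)$ eigenvectors of each nonzero diagonal block. This space has dimension $O(V(t)/t)$, and on it $I+T^*T$ is at least half of its block diagonal part. By Lemma~\ref{lem:cell}(ii), the omitted eigenvalues have sum $o(1)$. It follows that
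\[
W_{\tau t}(\C^n;K,\Omega_2)\ge\ln\det(I+T^*T)\ge\sum_\xi W_{\tau t}(\xi+tE^+;K_2,\Omega_2)-O(V(t)/t),
\]
uniformly in the translate. Lemma~\ref{lem:sandwich} now gives \eqref{eq:loc2}.

\textbf{A polynomial model for one block.}
Choose $r$ with $E^+\subset B(r-1)$. Only points $\xi$ with $d(\xi)\le rt$ contribute to \eqref{eq:loc1} and \eqref{eq:loc2}. They satisfy $|\xi|\le t^C$, and the estimates below are uniform in them.

Take $R$ from Lemma~\ref{lem:approx} for $K'=\theta K_1$ and $K''=K_2$. Put $\kappa=\max_{K_1}|x|$ and $M=e^3\kappa R$, enlarging $R$ so that $M\ge2$. Define
\[
\phi(z)=\begin{cases}\max\{h_{K_1}(z),\,M\ln(|z|/R)\},&|z|\le eR,\\ M\ln(|z|/R),&|z|\ge eR.\end{cases}
\]
This function is psh and Lipschitz, and it equals $h_{K_1}$ on $B(R)$. Both $\psi_0=\phi/M$ and $\psi_1=(\phi-g)/M$ are weights. From now on, $t$ runs through an arithmetic progression on which $Mt$ and $M\theta t$ are integers. By monotonicity of $H$ and \eqref{eq:ab}, the limits $\overline c$ and $\underline c$ can be computed along any arithmetic progression.

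Let $Q(z)=P(\xi+tz)$ and $X_l=(Z_l-\xi)/t$. For $s\in\{t,\theta t\}$, consider the polynomials of degree at most $Ms$ modulo $Q$, with the norms
\[
\|p\|_\psi^2=\sum_l\int_{X_l}|\partial_n^lp|^2e^{-2s\psi}\,dA_{FS},\qquad\psi\in\{\phi,\phi-g\}.
\]
Let $q(p)=\|p\|_{\phi-g}^2-\|p\|_\phi^2\ge0$, and let $\mathcal W_s(\xi,t)=\ln\det(I+q)$, computed relative to $\|\cdot\|_\phi$. We claim that
\begin{align}
W_t(\xi+tE^-;K_1,\Omega_1)&\le\mathcal W_t(\xi,t)+o(t^n),\label{eq:mod1}\\
\mathcal W_{\theta t}(\xi,t)&\le W_{\tau t}(\xi+tE^+;K_2,\Omega_2)+o(t^n).\label{eq:mod2}
\end{align}

By transposition, $W_t(E;K,\Omega)=\ln\det(I+q_E)$ for the form
\[
q_E(v)=\sum_l\int_{Z_l\cap E}|\partial_n^l\hat v|^2e^{2t-2h_\Omega}\,dA\qquad\text{on }L^2(K).
\]
Write $q^-$ and $q^+$ for the forms of this type that occur in \eqref{eq:mod1} and \eqref{eq:mod2}. We compare forms as follows. Suppose that a linear map $J$ between Hilbert spaces satisfies
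\begin{equation}\label{eq:J}
\|J\|^2\le A,\qquad q_1(x)\le A\bigl(q_2(Jx)+\|x\|^2\bigr)
\end{equation}
for some $A\ge1$. The min--max principle then gives $1+\lambda_j(q_1)\le2A^2(1+\lambda_j(q_2))$ for the eigenvalues in decreasing order. For each of our forms, the eigenvalues beyond the first $O(t^k)$ have sum at most $1$. It therefore suffices to establish \eqref{eq:J} with $A=e^{\eta t}$ for every $\eta>0$.

To prove \eqref{eq:mod1}, let $v\in L^2(K_1)$, and let $p=Jv$ be the Taylor polynomial of degree $Mt$ of $F(z)=\hat v(\xi+tz)$ at $0$. For $|z|\le eR$,
\[
|F(z)-p(z)|\le C\|v\|\sum_{j>Mt}\frac{(Mt/e^2)^j}{j!}\le C\|v\|e^{-Mt}.
\]
For $|z|\ge eR$, estimating term by term gives $|p(z)|\le C\|v\|e^{Mt/e^2}(|z|/(eR))^{Mt}$. Thus $|p|\le C\|v\|e^{t\phi}$ on $\C^n$, and Cauchy's estimates give $\|p\|_\phi\le t^C\|v\|$. Together with the first inequality in \eqref{eq:g}, they also give $q^-(v)\le t^C(\|p\|_{\phi-g}^2+\|v\|^2)$. Hence \eqref{eq:J} holds with $A$ a power of $t$.

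To prove \eqref{eq:mod2}, let $s=\theta t$ and $\|p\|_\phi=1$. Applying (F3) on balls of radius $1/t$ gives
\[
|\partial_n^lp(z)|\le t^C(1+|z|)^Ce^{s\phi(z)}\qquad\text{on }X_l .
\]
Apply Lemma~\ref{lem:division} in the variable $\zeta=\xi+tz$, with the psh function $s\phi((\zeta-\xi)/t)+C\ln(1+|\zeta|^2)$. Its Lipschitz constant is bounded independently of $t$ and $\xi$. We obtain an entire $G$ such that $Q$ divides $G-p$ and $|G(z)|\le t^Ce^{th_{\theta K_1}(z)}$ on $B(R)$. Lemma~\ref{lem:approx} and a modulation give $v\in L^2(K_2)$ with
\[
\|v\|\le t^Ce^{\eta t},\qquad|\hat v(\xi+tz)-G(z)|\le t^Ce^{-2t}\quad\text{on }B(r).
\]
In particular, $\partial_n^l(\hat v(\xi+tz)-p(z))=O(t^Ce^{-2t})$ on $X_l\cap E^+$. Define $Jp=v$ on an orthonormal basis and extend linearly. This costs only another power of $t$ in both bounds. The second inequality in \eqref{eq:g} yields $q(p)\le t^Cq^+(Jp)+\|p\|_\phi^2$. Since $\eta$ is arbitrary, \eqref{eq:mod2} follows.

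\textbf{Passage to the limit.}
Put $N=Ms$. The map $p\mapsto(\partial_n^lp|_{X_l})_l$ embeds the model space into $\bigoplus_l\mathcal P_N(\overline{X_l})$, isometrically for both norms. Since $\sum_l\deg X_l=m$, its range has codimension $O(N^{k-1})$ by \eqref{eq:dim}. The relative eigenvalues of the two forms lie in $[1,e^{2s}]$. By Cauchy interlacing and Lemma~\ref{lem:energy},
\begin{equation}\label{eq:model}
\mathcal W_s(\xi,t)=\sum_l\mathcal L_N(\overline{X_l})+O(N^k)=N^n\bigl(\mathcal E(X_{\xi,t})+o(1)\bigr),
\end{equation}
where $X_{\xi,t}=\sum_l\overline{X_l}$ is the divisor of $P(\xi+tz)$.

Let $\mathcal S$ be a semialgebraic set of divisors of degree $m$. The volume of $\{\xi:d(\xi)\le rt,\ X_{\xi,t}\in\mathcal S\}$ is $O(V(t))$, so by (F2) its ratio to $V(t)$ converges. The continuous function $\mathcal E$ is a uniform limit of linear combinations of indicators of such sets. Hence the limit
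\[
c_L=\Bigl(\frac M{2L}\Bigr)^n\lim_{t\to\infty}\frac1{V(t)}\int_{d(\xi)\le rt}\mathcal E(X_{\xi,t})\,d\xi
\]
exists. Now \eqref{eq:loc1}, \eqref{eq:mod1}, and \eqref{eq:model} give $\overline c\le c_L+C\ell/L$. Similarly, \eqref{eq:loc2}, \eqref{eq:mod2}, and \eqref{eq:model} give $\tau^a\underline c\ge\theta^nc_L$. Therefore
\[
\overline c\le\theta^{-n}\tau^a\,\underline c+C\ell/L .
\]
Letting first $L\to\infty$ and then $\lambda\to1$ proves the theorem.\qed

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Choose $\delta>0$ with $K'+[-2\delta,2\delta]^n\subset K''$, and put
\[
u(z)=\frac\delta\beta\max_j\ln|\sin\beta z_j| .
\]
This function is psh and at most $\delta|\im z|_\infty$. Fix $\beta>0$ so small that $u+h_{K'}\le-4$ on $B(r+1)$ and that $B(r+2)$ lies in the box $\Pi=\{|\re z|_\infty,|\im z|_\infty\le\pi/(2\beta)\}$. Choose $R$ with $\Pi\subset B(R)$.

Since $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$, we have $u\ge0$ on $\partial\Pi$. Given $\eta\in(0,1)$, we can therefore choose a smooth $\chi$, supported in $\Pi$ and equal to $1$ on $B(r+1)$, such that $u\ge-\eta/2$ on the support of $\bar\partial\chi$. The function $\omega(z)=\prod_j(\sin(\beta z_j)/(\beta z_j))^{n+3}$ has no zeros in $\Pi$. By (F6), there is $w$ with $\bar\partial w=(G/\omega)\bar\partial\chi$ and
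\[
\int_{\C^n}|w|^2e^{-2t(h_{K'}+u)}(1+|z|^2)^{-2}\le C_\eta e^{\eta t}.
\]
The function $F_1=\chi G/\omega-w$ is entire. The mean value inequality on balls of radius $1/t$ gives
\[
|F_1(z)|\le t^Ce^{\eta t/2}(1+|z|)^2e^{t(h_{K'}(z)+\delta|\im z|_\infty)}.
\]
Moreover, $|\omega(z)|\le C(1+|z|)^{-n-3}e^{C|\im z|}$. For large $t$, (F5) shows that $\omega(z)F_1(z)=\hat v(tz)$, where $v\in L^2(K'')$ and $\|v\|\le e^{\eta t}$. On $B(r+1)$, we have $\omega F_1-G=-\omega w$. There $w$ is holomorphic, with $L^2$ norm $O(e^{-3t})$. The mean value inequality gives the required error bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Changing the weights by $\eta$ in the uniform norm changes $N^{-n}\mathcal L_N(X)$ by $O(\eta)$, uniformly in $X$. We may therefore assume that the weights are smooth on $\PP^n$.

For a smooth weight $\psi$, let $B_{X,N,\psi}(x)$ be the maximum of $|p(x)|^2e^{-2N\psi(x)}$ over all $p\in\mathcal P_N(X)$ with $\int_X|p|^2e^{-2N\psi}dA_{FS}=1$. Its integral over $X$ is $\dim\mathcal P_N(X)$. Differentiating the Gram determinant along $\psi_y=(1-y)\psi_0+y\psi_1$ gives
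\begin{equation}\label{eq:gram}
\mathcal L_N(X)=2N\int_0^1\!\int_X(\psi_0-\psi_1)\,B_{X,N,\psi_y}\,dA_{FS}\,dy .
\end{equation}
In a chart, absorb the affine part of $\psi$ into a holomorphic factor and apply (F3) on a ball of radius $N^{-1/2}$. This gives
\begin{equation}\label{eq:B}
B_{X,N,\psi}\le CN^k
\end{equation}
at all points of $X$, including singular ones. The constant depends only on a $C^2$ bound for $\psi$.

Let $N_j\to\infty$, and let reduced hypersurfaces $X_j$ converge to a divisor $X=\sum_im_iY_i$, with the $Y_i$ distinct and irreducible. With the measures $\mu_{Y,\psi}$ of (F7), we claim that
\begin{equation}\label{eq:weak}
N_j^{-k}B_{X_j,N_j,\psi}\,dA_{FS}\longrightarrow\sum_im_i\,\mu_{Y_i,\psi}\qquad\text{weakly on }\PP^n .
\end{equation}
It suffices to identify an arbitrary subsequential limit $\nu$, and we may pass to further subsequences.

Project to $\PP^k$ from a point outside $\bigcup_iY_i$. The discriminants of the $X_j$ are nonzero forms of a fixed degree. After normalization, we may assume that they converge to a nonzero form. Let $\Gamma\subset\PP^k$ be the union of its zero set and the zero set of the discriminant of $\bigcup_iY_i$. Over a small ball whose closure avoids $\Gamma$, the hypersurface $X_j$ is a union of holomorphic graphs for large $j$. These converge locally uniformly, with all derivatives, to the sheets of $\bigcup_iY_i$. Each sheet of $Y_i$ is the limit of $m_i$ of them.

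In particular, away from $\Gamma$ the area measures of $X_j$ converge to $\sum_im_i\,dA_{FS}|_{Y_i}$. Total area is proportional to degree, so no area concentrates over $\Gamma$. By \eqref{eq:B}, the measure $\nu$ has no mass over $\Gamma$.

Now follow one sequence of graphs. Fix a base point, and let $x_j\to x\in Y_i$ be the points above it. Let $b_j$ be the density at $x_j$ of the left side of \eqref{eq:weak}, with respect to Lebesgue measure in the base. We estimate $b_j$ in two ways.

First, in base coordinates $z$ centered at the base point, the restriction of $\psi$ to the graph is $\re\pi_j(z)+A_j(z)+O(|z|^3)$. Here $\pi_j$ is a holomorphic polynomial, and the Hermitian forms $A_j$ converge to the Levi form $A$ of $\psi|_{Y_i}$ at $x$. Average $|pe^{-N_j\pi_j}|^2$ over circles about the origin in $\{|z|\le\rho N_j^{-1/2}\}$. Letting $j\to\infty$ and then $\rho\to\infty$ gives
\[
\limsup_jb_j\le\Bigl(\int_{\C^k}e^{-2A}\Bigr)^{-1}.
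\]
The right side is the density of $(dd^c\psi)^k/k!$ if $A$ is positive definite, and it is zero otherwise.

Second, we show that $b_j\to0$ unless $x$ lies in the contact set $D_{Y_i,\psi}$ of (F7). Suppose that $b_j\ge c>0$ along a subsequence. Let $p_j$ be extremal at $x_j$, and put $u_j=N_j^{-1}\ln|p_j|$. By \eqref{eq:B}, $u_j\le\psi+o(1)$ uniformly on $X_j$, while $u_j(x_j)\to\psi(x)$. For $x'\in Y_i$ not lying over $\Gamma$, define
\[
u(x')=\limsup_{j\to\infty,\ X_j\ni x''\to x'}u_j(x'').
\]
Locally, let $\tilde u_j$ be the maximum of $u_j$ over the $m_i$ graphs that converge to the sheet through $x'$. Then $u$ is the decreasing limit of the upper regularizations of $\sup_{j\ge J}\tilde u_j$. Thus $u$ is a psh metric with $u\le\psi$ and $u(x)=\psi(x)$. Being bounded above by $\psi$, it extends to a psh metric on a resolution of $Y_i$. Hence $x\in D_{Y_i,\psi}$.

These two estimates, \eqref{eq:B}, and Fatou's lemma give $\nu\le\sum_im_i\mu_{Y_i,\psi}$. By \eqref{eq:dim} and (F7), both sides have mass $(\deg X)/k!$. They are therefore equal, which proves \eqref{eq:weak}.

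By \eqref{eq:gram} and dominated convergence,
\[
N_j^{-n}\mathcal L_{N_j}(X_j)\longrightarrow\mathcal E(X):=2\sum_im_i\int_0^1\!\int(\psi_0-\psi_1)\,d\mu_{Y_i,\psi_y}\,dy .
\]
The function $\mathcal E$ is additive. The convergence holds for every such sequence $(X_j,N_j)$, and reduced divisors are dense, so a diagonal argument shows that $\mathcal E$ is continuous. Uniform convergence then follows from compactness of the space of divisors.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}\label{sec:p4}

Write $H_t(K)=H(e^{-t};K,\Omega)$ and $\overline H(K)=\limsup_{t\to\infty}H_t(K)/t^3$. By \eqref{eq:union}, $\overline H$ is finitely subadditive. All compact sets below lie in $B(2)$, where $\mathcal A(\Omega)$ is uniformly Lipschitz. Hence there is $c_1>0$ such that
\begin{equation}\label{eq:near}
H_t(K)\le H_{t+2}(K')\qquad\text{if $K$ lies within distance $c_1e^{-t}$ of $K'$.}
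\end{equation}
On a ball of small radius $\rho$, harmonic polynomials of degree $O(1+t/\ln(1/\rho))$ approximate $\mathcal A(\Omega)$ to accuracy $e^{-t-1}$. For such a ball, $\overline H\le C/(\ln\rho)^2$, which tends to zero with $\rho$.

Let $\Sigma=[-1,1]^2\times\{0\}$ and $\Sigma_\delta=[-1,1]^2\times[0,\delta]$. Put $A=\overline H(\Sigma)$, which is finite by Theorem~\ref{thm:order}. We claim that there is $c_0>0$ with
\begin{equation}\label{eq:jump}
\overline H(\Sigma_\delta)\ge A+c_0\qquad\text{for all }\delta\in(0,1/4].
\end{equation}
For a polynomial $p(x_1,x_2)$ of degree at most $J$, set
\[
v_p=\sum_{l\ge0}(-1)^l\frac{x_3^{2l+1}}{(2l+1)!}(\partial_1^2+\partial_2^2)^lp .
\]
This polynomial is harmonic, vanishes on $\Sigma$, and has $\partial_3v_p=p$ there. The Bernstein--Walsh and Cauchy inequalities, and Markov's inequality in $x_3$, give
\[
\sup_\Omega|v_p|\le e^{CJ}\sup_\Sigma|p|,\qquad
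\sup_\Sigma|p|\le2(J+1)^2\delta^{-1}\sup_{\Sigma_\delta}|v_p| ,
\]
with an absolute constant $C$. Take $J=\lfloor t/(2C)\rfloor$. For $t\ge t_0(\delta)$, comparing volumes gives at least $e^{c_0t^3}$ elements of $\mathcal A(\Omega)$ that vanish on $\Sigma$ and are $e^{-t}$-separated on $\Sigma_\delta$. Here $c_0$ does not depend on $\delta$. Average each of them with each member of a maximal family in $\mathcal A(\Omega)$ that is $e^{-t}$-separated on $\Sigma$. The averages are $e^{-t}/2$-separated on $\Sigma_\delta$. Hence $H_{t+2}(\Sigma_\delta)\ge H_t(\Sigma)+c_0t^3$, which proves \eqref{eq:jump}.

We now construct $K$ inductively, starting from $\delta_1=1/4$. Given $\delta_j$, choose $t_j\ge j$ with $H_{t_j}(\Sigma_{\delta_j})\ge(A+c_0-1/j)t_j^3$. Take a finite $c_1e^{-t_j}$-net in $\Sigma_{\delta_j}$. Let $K_j$ be a union of closed balls centered at its points, with radii at most $\delta_j$ and so small that $\overline H(K_j)\le2^{-j-1}c_0$. By subadditivity, there is $s_j\ge j$ with
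\[
H_{s_j+2}(\Sigma\cup K_1\cup\dots\cup K_j)\le(A+c_0/2)\,s_j^3 .
\]
Put $\delta_{j+1}=\frac12\min\{\delta_j,c_1e^{-s_j}\}$.

The set $K=\Sigma\cup\bigcup_jK_j$ is compact and is the closure of its interior. Every $K_i$ with $i>j$ lies within $c_1e^{-s_j}$ of $\Sigma$. Thus \eqref{eq:near} gives
\[
H_{t_j+2}(K)\ge(A+c_0-1/j)\,t_j^3,\qquad H_{s_j}(K)\le(A+c_0/2)\,s_j^3 .
\]
Hence $H_t(K)/t^3$ does not converge.\qed

\appendix
\section{Review of Tools from Real and Complex Analysis}\label{sec:review}

\textbf{(F1) Hypoellipticity} \cite[Section~11.1]{Hor}.
The polynomial $P$ is hypoelliptic if and only if $d(\xi)\to\infty$ as $|\xi|\to\infty$. In that case $|\xi|\le C(1+d(\xi))^C$, and the $L^2_{\rm loc}$ and $C^\infty$ topologies agree on $\mathcal N(\Omega)$. Wherever $P(\xi)\ne0$,
\[
C^{-1}\le d(\xi)\sum_{\alpha\ne0}\bigl|\partial^\alpha P(\xi)/P(\xi)\bigr|^{1/|\alpha|}\le C .
\]

\textbf{(F2) Semialgebraic volumes} \cite{CLR}.
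Let $(A_t)_{t>0}$ be a semialgebraic family of bounded subsets of $\R^n$. Then $|A_t|$ is a polynomial in globally subanalytic functions of $t$ and their logarithms. By Puiseux expansion, $|A_t|$ is either eventually zero or asymptotic to $ct^a(\ln t)^b$, with $c>0$, $a$ rational, and $b$ a nonnegative integer.

\textbf{(F3) The inequalities of Lelong and Wirtinger} \cite[Chapter~III]{Dem}.
Let $X\subset\C^n$ be an algebraic hypersurface of degree at most $m$. If $z\in X$ and $F$ is holomorphic on $z+B(\rho)$, then
\[
|F(z)|^2\le C_n\rho^{-2k}\int_{X\cap(z+B(\rho))}|F|^2\,dA .
\]
The area of a Borel subset of $X$ is the sum of the measures of its projections to the $n$ coordinate hyperplanes, counted with multiplicity. These multiplicities are at most $m$ almost everywhere. In particular, the area of $X$ in any ball of radius $\rho$ is at most $C_nm\rho^{2k}$.

\textbf{(F4) The Remez inequality} \cite{BG}.
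Let $p$ be a polynomial of degree at most $s$ on $\C^k$, with $|p|\le1$ on a subset of $\overline{B(2)}$ of measure at least $c$. Then $|p(z)|\le(C(1+|z|))^s$ on $\C^k$, with $C=C(k,c)$. This follows by applying the real inequality to $\re(e^{i\vartheta}p)$ on $B(2)$ and then using the maximum principle.

\textbf{(F5) The theorems of Paley--Wiener and Malgrange} \cite[Section~7.3]{Hor}.
Let $K$ be compact and convex. An entire function $F$ with $|F|\le C(1+|\zeta|)^Ce^{h_K}$ equals $\hat v$ for a distribution $v$ supported in $K$. If $F/P$ is entire, then $v=P(-D)v_1$ with $v_1$ supported in $K$. Moreover, for a nonzero polynomial $q$ and a holomorphic function $f$,
\begin{equation}\label{eq:malgrange}
|f(z)|\le C_q\,\rho^{-\deg q}\sup_{z+B(\rho)}|qf| .
\end{equation}

\textbf{(F6) H\"ormander's estimate} \cite[Theorem~4.4.2]{HorC}.
Let $\psi$ be psh on $\C^n$, and let $f$ be a $\bar\partial$-closed $(0,1)$-form with $\int|f|^2e^{-\psi}<\infty$. Then $\bar\partial w=f$ has a solution with $\int|w|^2e^{-\psi}(1+|z|^2)^{-2}\le\int|f|^2e^{-\psi}$.

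\textbf{(F7) Berman's mass formula} \cite[Theorem~1.1 and Corollary~1.3]{Ber}.
Let $Y\subset\PP^n$ be an irreducible hypersurface, let $\psi$ be a smooth weight, and put $dd^c=\frac i\pi\partial\bar\partial$. Pull $\mathcal O(1)$ back to a resolution of $Y$, where it is a big line bundle. Let $D_{Y,\psi}$ be the set on which $\psi$ equals the supremum of all psh metrics below it. Then $dd^c\psi\ge0$ on $D_{Y,\psi}$, and the measure
\[
\mu_{Y,\psi}=1_{D_{Y,\psi}}(dd^c\psi)^k/k!
\]
has mass $(\deg Y)/k!$. Being absolutely continuous, it may be regarded as a measure on the regular part of $Y$.

\medskip
The last tool is the scalar case of the Ehrenpreis--Palamodov division theorem; see \cite[Section~15.3]{Hor}. We recall its proof because we need the constants to be uniform in the weight. The sets $Z_l$ are as in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:division}
Let $\psi$ be psh on $\C^n$ with Lipschitz constant at most $A$. Let $F$ be entire, with $|\partial_n^lF|\le e^\psi$ on $Z_l$ for every $l$. Then there is an entire function $G$ such that $P$ divides $F-G$ and
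\begin{equation}\label{eq:temp}
|G(\zeta)|\le C(1+|\zeta|)^Ce^{\psi(\zeta)},\qquad C=C(P,A).
\end{equation}
\end{lemma}

\begin{proof}
Call a bound of the form \eqref{eq:temp} \emph{tempered}. Fix $w=(w',w_n)\in\C^n$. Some circle about $w_n$, of radius between $1$ and $2$, stays at distance at least $c$ from the roots of $P(w',\cdot)$. It then avoids the roots of $P(\zeta',\cdot)$ for $|\zeta'-w'|<\rho_w=c(1+|w|)^{-m}$. Let $R_w(\zeta',\cdot)$ be the Hermite interpolation polynomial of $F(\zeta',\cdot)$ at the roots inside this circle. By Weierstrass division, $R_w$ and $(F-R_w)/P$ are holomorphic on $w+B(\rho_w)$.

Let $\Delta(\zeta')$ be the discriminant of the squarefree part of $P$. Where $\Delta\ne0$, a root of multiplicity $\mu$ lies in $Z_l$ for all $l<\mu$, and distinct roots are at distance at least $c|\Delta|(1+|w|)^{-C}$. Newton's interpolation formula therefore gives a tempered bound for $\Delta^mR_w$. By \eqref{eq:malgrange}, $R_w$ has a tempered bound on $w+B(\rho_w/2)$. A second application gives one for $(R_w-R_{\tilde w})/P$ on the intersection of $w+B(\rho_w/4)$ and $\tilde w+B(\rho_{\tilde w}/4)$.

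Take a locally finite partition of unity $(\chi_w)$ subordinate to these smaller balls, with $\sum_w|\nabla\chi_w|$ of polynomial growth. Put $G_0=\sum_w\chi_wR_w$. Then $(F-G_0)/P$ is smooth, and the $\bar\partial$-closed form $(\bar\partial G_0)/P$ has a tempered bound. Solve $\bar\partial f=(\bar\partial G_0)/P$ by (F6), using the psh function $2\psi+C\ln(1+|\zeta|^2)$. The function $G=G_0-Pf$ is entire, and $P$ divides $F-G$. The mean value inequality turns the resulting $L^2$ bound into \eqref{eq:temp}.
\end{proof}

\end{document}
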